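\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\Pj}{\mathcal P}
\newcommand{\rr}{\mathbb R}
\newcommand{\cc}{\mathbb C}
\newcommand{\zz}{\mathbb Z}
\newcommand{\uu}{\mathbb U}
\newcommand{\ee}{\mathrm e}
\newcommand{\eh}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Mas}{Mas}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ev}{ev}

\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{pd}[lem]{Proposition-Definition}
\newtheorem{defi}[lem]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
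\newtheorem{re}[lem]{Remark}
\newtheorem{pb}[lem]{Problem}
\theoremstyle{remark}
\newtheorem*{nota}{Notation}
\numberwithin{equation}{section}

\title[A complete Maslov index]{A complete Maslov index in $JB^*$-triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be a $JB^*$-triple with an invertible tripotent $e$, and let $I$ be a
closed ideal of real rank zero. We define a Maslov index for paths of invertible
tripotents that are transverse to $e$ modulo $I$. It takes its values in the
dimension group of $I$, and it classifies these paths up to homotopy. Merigon's
integer index is the total rank of ours when $I$ is spanned by the minimal
tripotents. For every $E$ we express the triple index of Neeb and {\O}rsted
through a triangular loop, which solves a problem of Merigon. We also extend to
arbitrary dimension his formula relating the Maslov, Souriau and triple indices.
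\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

The Maslov index counts, with signs, the times at which a moving Lagrangian
subspace meets a fixed one. Arnold \cite{Ar} proved that on the manifold
$\Lambda(n)$ of Lagrangians of $\rr^{2n}$ this count gives an isomorphism
$$\pi_1(\Lambda(n))\simeq\zz .$$
The index is therefore \emph{complete}: two paths with the same ends are
homotopic exactly when their indices agree. Leray and Souriau tied it to the
index of a triple of Lagrangians (cf.~\cite{CLM}). In a Hilbert space,
Booss-Bavnbek and Furutani \cite{BF,Fu} obtained a complete index for the paths
that form a Fredholm pair with the fixed Lagrangian, following Phillips'
definition of spectral flow \cite{Ph1}.

Operator algebras have supplied further versions. Spectral flow becomes real
valued in a semifinite factor \cite{Ph2}. Kirk and Lesch \cite{KL} defined a
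triple index under a compactness condition. Wahl \cite{Wa} constructed a
$K_0$-valued Maslov index for Hilbert $C^*$-modules and related it to Bott
periodicity and to a triple index. The fundamental group of the unitary group
has been computed for von Neumann algebras \cite{ASS,Ha}, in stable rank one
\cite{Ri} and for purely infinite simple algebras \cite{Zh2}, among other cases.
These works rest on an associative product.

On the Jordan side, the triple and Souriau indices were defined on the Shilov
boundary of a finite dimensional tube domain by Clerc, {\O}rsted and Koufany
\cite{CO,Cl,CK}. For the set $\Sigma$ of invertible tripotents of a
$JB^*$-triple $E$, Neeb and {\O}rsted \cite{NO} found a triple index $\nu$ with
values in the fundamental group of the structure group. Merigon \cite{Me} then
defined an integer index for paths in $\Sigma$ along which $1$ is at most an
isolated spectral value of finite multiplicity. His main theorem says that this
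index is additive and homotopy invariant. When $E$ is simple and finite
dimensional he expressed it through the Souriau and triple indices. He did not
address completeness. He ended by asking for a numerical version of $\nu$ that
can be recovered from an index for paths.

In this article we replace finite multiplicity by a Fredholm condition modulo
any closed ideal $I$ of real rank zero. This covers Merigon's setting for every
$E$, and also all closed ideals of all $JBW^*$-algebras. We construct an
additive, homotopy invariant index with values in the group $K(I)$ generated by
the projections of $I$. Our main result (Theorem~\ref{main}) is that it is
complete:
$$\Mas:\pi_1(\F_I\Sigma_e)\xrightarrow{\ \sim\ }K(I),$$
where $\F_I\Sigma_e$ is the principal component of the Fredholm set. In
Merigon's setting the group is free abelian, with one generator for each simple
summand of $I$, and his index is the sum of the coordinates
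(Theorem~\ref{finite}). Without the hypothesis on $I$ the isomorphism is false
(Example~\ref{counter}).

We then solve Merigon's problem, with no hypothesis on $E$. A transverse triple
spans a triangular loop $\Delta$ in $\Sigma$, and the numerical quantities
attached to $\nu$ are exactly the indices of this loop (Theorem~\ref{NO}). In
real rank zero, the invariant alternating real cocycles on transverse triples
are classified by $\Hom(K(E),\rr)$ (Theorem~\ref{cocycles}). Finally, Merigon's
formula
$$2\Mas(\gamma,u)=m(\wt x,\wt y)+\iota(u,y,x)+\mu(y,u)-\mu(x,u)$$
holds for every path in every $JBW^*$-algebra, hence for every $E$ after passing
to the bidual (Theorem~\ref{leray}).

Our construction uses auxiliary transverse points, as H\"ormander \cite{Ho} does
in finite dimension. The new observation is that the admissible auxiliary points
form a directed set, and that two comparable ones are related by the functional
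calculus of a single element. Thus we need no spectral gap along the path, no
trace and no matrices over $E$.

Section~1 recalls the tube realization. Section~2 introduces $K(I)$, and
Section~3 covers the Fredholm set by convex charts. In Section~4 we define the
index and prove that it is complete. Section~5 treats finite multiplicity and
other examples. Section~6 is devoted to the triple index.

\begin{nota}
The unit circle is $\uu$, and $\chi_S$ is the characteristic function of a set
$S$. All topologies are norm topologies unless otherwise stated. We say that $E$
is \emph{dual} if it is a dual Banach space.
\end{nota}

\section{$JB^*$-triples and tube domains}

Fix $e\in\Sigma$, and let $\Sigma_e$ be its connected component. With the
product $x\circ y=\{x,e,y\}$ and the involution $Q(e)$, the space $E$ is a
$JB^*$-algebra with unit $e$, and $\Sigma$ is its set of unitaries. We write $A$
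for the self-adjoint part, $P(x)=Q(x)Q(e)$ for the quadratic representation and
$\Sp(x)$ for the spectrum. In $A$, the relation $a<b$ means that $b-a$ is
positive and invertible. A \emph{symmetry} is an $s\in A$ with $s^2=e$; then
$P(s)$ is an automorphism.

Elements of $A$ and of $\Sigma$ have a continuous functional calculus, and a
Borel one if $E$ is dual. By the Shirshov--Cohn theorem \cite[\S7.2]{HS}, the
closed unital subalgebra generated by two elements of $A$ is an algebra of
self-adjoint operators on a Hilbert space. The same holds for the weak$^*$
closed subalgebra if $E$ is dual. We compute freely in such subalgebras, where
$P(c)w=cwc$.

For $x,y\in\Sigma$ the Bergman operator is $B(x,y)=Q(x-y)Q(y)$. The two points
are \emph{transverse} if it is invertible, that is, if $x-y$ is invertible. Let
$\top(y)$ be the open set of points of $\Sigma$ transverse to $y$.

Let $\D$ be the open unit ball of $E$, and $G$ the identity component of its
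group of biholomorphic maps. We use the following standard facts
(cf.~\cite{BKU,Ka,Up,NO}).

\begin{enumerate}
\item[(G1)] The elements of $G$ extend holomorphically past $\overline\D$. The
resulting action on $\Sigma$ is continuous and preserves transversality. The
stabilizer of $0$ consists of linear triple automorphisms, and it contains
$P(\exp ih)$ for $h\in A$.
\item[(G2)] The Cayley transform
$\zeta\mapsto\wh\zeta=(\zeta-ie)\circ(\zeta+ie)^{-1}$ maps the tube
$\{a+ib\mid a\in A,\ b>0\}$ biholomorphically onto $\D$, and $A$
homeomorphically onto $\wh A=\top(e)$. It carries the maps
$$\zeta\mapsto\zeta+b\quad(b\in A),\qquad \zeta\mapsto P(c)\zeta\quad(c>0),
\qquad\zeta\mapsto-\zeta^{-1}$$
to elements $T_b$, $D_c$, $J$ of $G$, which depend continuously on $b$ and $c$.
The maps $T_b$ and $D_c$ fix $e$, and $Jx=-x$.
\end{enumerate}

On the tube one reads off the relations $D_cT_b=T_{P(c)b}D_c$ and
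$D_cJ=JD_{c^{-1}}$. One also sees that these maps are compatible with unital
$*$-homomorphisms. In particular, in an associative subalgebra they act
pointwise as M\"obius transformations. For scalars, the Cayley transform sends
$-\cot(\theta/2)$ to $\ee^{i\theta}$.

We have $\wh0=-e$, and $\wh a$ is transverse to $\wh b$ if and only if $a-b$ is
invertible. For every $y\in\Sigma$, the set $\top(y)$ is a contractible
neighbourhood of $-y$ and lies in one orbit of $G$. So the orbits are open, and
$G$ is transitive on $\Sigma_e$.

\section{The dimension group of an ideal}

Let $I$ be a closed ideal of $E$, and write $\dot x$ for the class of $x$ in
$E/I$. Put
$$A^+=\{w\in A\mid \dot w>0\}.$$
This is an open convex set, stable under $P(c)$ for $c>0$. If $I=E$, all
conditions on classes are void, and $A^+=A$. The next definition is that of
Brown and Pedersen \cite{BP} for $C^*$-algebras.

\begin{defi}
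The ideal $I$ has \emph{real rank zero} if the invertible elements are dense in
$e+(I\cap A)$.
\end{defi}

In that case \emph{they are dense in $A^+$}. Indeed, if $\dot w>\delta>0$ and
$c=\max(w,\delta)^{1/2}$, then $P(c^{-1})w\in e+I$. If $E$ is dual, every closed
ideal has real rank zero: for $w\in e+(I\cap A)$ and $0<\eh<1$, the element
$w+2\eh\chi_{]-\eh,\eh[}(w)$ is invertible and lies in $e+I$.

\emph{In Sections 2 to 4 we assume that $I$ has real rank zero.} Let $\Pj(I)$ be
the set of projections of $I\cap A$. Two of them are \emph{homotopic} if a path
in $\Pj(I)$ joins them. If $\|p-q\|<1$, then $p$ and $q$ are homotopic, and they
are exchanged by $P(s)$ for the symmetry $s=\sgn(p+q-e)$.

\begin{defi}
The \emph{dimension group} $K(I)$ is the abelian group with generators $[p]$,
$p\in\Pj(I)$, and relations $[p]=[q]$ for homotopic $p,q$, and $[p+q]=[p]+[q]$
for orthogonal $p,q$.
\end{defi}

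\begin{lem}\label{sym}
Let $d$ map $\Pj(I)$ to a group, not necessarily abelian. Suppose that $d$ is
homotopy invariant and that $d(p+q)=d(p)d(q)$ for orthogonal $p,q$. Then
$d(P(s)q)=d(q)$ for every $q\in\Pj(I)$ and every symmetry $s\in A$.
\end{lem}

\begin{proof}
As in \cite{BP}, the invertible elements of the corner $A_q=P(q)A$ are dense in
it. To see this, take $b\in A_q$ and approximate $b+e-q$ by an invertible
$w\in A$. Then $w_0=P(e-q)w$ is invertible in $A_{e-q}$. The Schur complement
$P(q)(w-P(w)w_0^{-1})$ is invertible in $A_q$ and close to $b$.

Write $s=2p-e$. Choose $b$ invertible in $A_q$ with
$\|P(q)p-\frac12q-b\|\le\frac14$. Its positive and negative spectral projections
give a splitting $q=q_1+q_2$ with
$$P(q_1)p\ge\tfrac14q_1,\qquad P(q_2)(e-p)\ge\tfrac14q_2 .$$
For $-1\le t\le1$ put $c_t=p+t(e-p)$. The nonzero spectrum of $c_tq_1c_t$ is
that of $q_1c_t^2q_1\ge q_1pq_1$, so it lies in $[\frac14,1]$. Hence the support
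projections of $c_tq_1c_t$ form a homotopy from $P(s)q_1$ to $q_1$. With
$c_t=tp+e-p$ we get in the same way a homotopy from $P(s)q_2$ to $q_2$.
\end{proof}

Call $w\in A^+$ \emph{regular} if $E$ is dual, or if $0$ is not an accumulation
point of $\Sp(w)$. For regular $w$ the projection $\chi_{]-\infty,0]}(w)$ exists
in $A$. It lies in $I$, because it is dominated by a multiple of
$(\delta e-w)_+\in I$ for small $\delta>0$. We put
$$n(w)=[\chi_{]-\infty,0]}(w)],\qquad n_0(w)=[\chi_{\{0\}}(w)].$$

\begin{lem}[Law of inertia]\label{sylv}
Let $w\in A^+$ be regular and let $c>0$. Then $w'=P(c)w$ is regular, and
$n(w')=n(w)$, $n_0(w')=n_0(w)$.
\end{lem}

\begin{proof}
We work in the operator algebra generated by $c$ and $w$. Let $r\in\Pj(I)$ lie
in this algebra, and let $r_t$ be the projection onto
$c^{-t}(\operatorname{im}r)$, for $0\le t\le1$. It is the support of
$c^{-t}rc^{-t}$, whose nonzero spectrum is bounded below uniformly in $t$. So
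$r_t$ is a homotopy. Taking $r=\chi_{\{0\}}(w)$ gives $n_0(w')=n_0(w)$.

Suppose that $\Sp(w)$ has no nonzero point in $]-\gamma,\gamma[$. Then
$w_t=c^twc^t$ satisfies
$$\|w_t\xi\|\ge\gamma\|c^{-t}\|^{-2}\operatorname{dist}(\xi,\ker w_t).$$
Thus the $w_t$ have a common spectral gap on both sides of $0$. The projection
$\chi_{]-\infty,0]}(w_t)$ is then continuous in $t$, and we are done.

Suppose now that $E$ is dual. Let $p$ and $p'$ be the spectral projections of
$w$ and $w'$ for $]-\infty,0]$. Let $q$ be the projection onto
$c^{-1}(\operatorname{im}p)$, which is homotopic to $p$. The quadratic form of
$w'$ is nonpositive on $\operatorname{im}q$, and positive on the nonzero vectors
of $\ker p'$. Hence $p'$ is injective on $\operatorname{im}q$.

The element $h=q+p'-e$ satisfies $hq=p'q=p'h$. It follows that $h^2$ commutes
with $q$, that $\chi_{\{0\}}(h)q=0$, and that $\sgn(h)q=p'\sgn(h)$. So the
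symmetry $s=\sgn(h)+\chi_{\{0\}}(h)$ satisfies $sqs\le p'$. We obtain a finite
product $\alpha$ of maps $P(s)$ with $\alpha p\le p'$. Exchanging $w$ and $w'$,
we obtain another such product $\alpha'$ with $\alpha'p'\le p$.

We finish with the Schr\"oder--Bernstein argument. Put $\rho=\alpha'\alpha$ and
$r=p-\alpha'p'$. Since $r\le p-\rho p$, the projections $\rho^jr$, $j\ge0$, are
orthogonal. Their weak$^*$ sum $R$ is dominated by $p$, so it lies in $I$, and
$R=r+\rho R$. Lemma~\ref{sym} gives $[\rho R]=[R]$. Hence $[r]=0$, and
$[p]=[\alpha'p']=[p']$.
\end{proof}

\section{Fredholm pairs and their charts}

\begin{defi}
Let $x\in\Sigma$. The pair $(x,e)$ is \emph{$I$-Fredholm} if $\dot x$ is
transverse to $\dot e$. We denote by $\F=\F_I\Sigma_e$ the connected component
of $-e$ in the set of such $x$. Such an $x$ is \emph{regular} if $E$ is dual, or
if $1$ is not an accumulation point of $\Sp(x)$. Its \emph{transversality index}
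is then $\mu(x,e)=[\chi_{\{1\}}(x)]\in K(I)$.
\end{defi}

All points of $\wh A$ are regular. For $z\in A$ define
$$\phi_z:A\to\top(\wh z\,),\qquad\phi_z(w)=T_zJ(\wh{-w}).$$
This is a homeomorphism, and we denote its inverse by $w_z$. The point
$\phi_z(w)$ is transverse to $e$ if and only if $w$ is invertible. In that case
it is the Cayley transform of $z+w^{-1}$. The relations of Section~1 give
\begin{equation}\label{equiv}
T_b\phi_z(w)=\phi_{z+b}(w),\qquad D_c\phi_z(w)=\phi_{P(c)z}(P(c^{-1})w).
\end{equation}
Our charts are the open sets
$$O_z=\phi_z(A^+).$$
Thus $x\in O_z$ if and only if $x$ is transverse to $\wh z$ and $\dot x$ is the
Cayley transform of an element $>\dot z$. Each $O_z$ is contractible and
consists of Fredholm points, and $\wh A\cap O_z$ is dense in $O_z$.

\begin{lem}\label{change}
Let $x\in O_z$ and $z'<z$. Put $c=(z-z')^{1/2}$ and $v=P(c)w_z(x)$. Then
$x\in O_{z'}$ if and only if $e+v$ is invertible, and in that case
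$$P(c)w_{z'}(x)=v\circ(e+v)^{-1}.$$
\end{lem}

\begin{proof}
By \eqref{equiv}, the map $D_{c^{-1}}T_{-z}$ sends $\phi_z(w)$ to
$\phi_0(P(c)w)$, and $\phi_{z'}(w')$ to $\phi_{-e}(P(c)w')$. So we may assume
that $z=0$ and $z'=-e$. Everything is then a function of $v$, and the assertion
is the scalar relation $1/v=-1+1/v'$. Note that $\dot v>0$ implies $\dot v'>0$.
\end{proof}

\begin{lem}\label{directed}
Let $x\in O_z$ and $z_1\in A$. There is $z'\in A$ such that $z'<z$, $z'<z_1$ and
$x\in O_{z'}$.
\end{lem}

\begin{proof}
Let $w=w_z(x)$ and $\eh>0$. Since $w+2\eh e\in A^+$, there is $u\in A$ with
$\eh e\le u\le3\eh e$ and $w+u$ invertible. Put $z'=z-u^{-1}$. In
Lemma~\ref{change} we have $c=u^{-1/2}$, and $e+v=P(c)(u+w)$ is invertible.
Finally $z'\le z-(3\eh)^{-1}e<z_1$ for small $\eh$.
\end{proof}

\begin{pro}\label{cover}
\begin{enumerate}[(i)]
\item The $O_z$ cover $\F$, and $\wh A$ is dense in $\F$.
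\item Every regular Fredholm point $x$ lies in $\F$. If $x\in O_z$, then
$w_z(x)$ is regular and $n_0(w_z(x))=\mu(x,e)$.
\end{enumerate}
\end{pro}

\begin{proof}
For $0<\eh<\pi/4$ define $f_\eh:\uu\to\uu$ by
$$f_\eh(\ee^{i\theta})=-1\quad(0\le\theta<2\eh),\qquad
f_\eh(\ee^{i\theta})=\ee^{i\eh}\quad(2\eh\le\theta<2\pi).$$
Say that $\eh$ is \emph{small for $y\in\Sigma$} if $\Sp(\dot y)$ contains no
$\ee^{i\theta}$ with $|\theta|\le2\eh$. This is an open condition on $y$.

Suppose that $\eh$ is small for $y$ and that $f_\eh(y)$ is defined in $E$. Then
$f_\eh(y)=\wh z$ for some $z\in A$. Moreover $\wh z\equiv\ee^{i\eh}e$ modulo
$I$, and
$$\|(y-\wh z\,)^{-1}\|\le|\ee^{i\eh}-1|^{-1}.$$
Since $P(u)^{-1}=P(u^{-1})$, this bound yields an $\eta>0$, depending only on
$\eh$, with the following property:
\begin{equation}\label{unif}
\text{if $\eh$ is small for $x$ and $\|x-y\|<\eta$, then }x\in O_z .
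\end{equation}

(i) The union $V$ of the $O_z$ is open. It contains $\wh A$ as a dense subset,
so it is connected. It remains to see that $V$ is closed in the Fredholm set.
Let $x$ be a Fredholm point in its closure, and choose $\eh$ small for $x$. Take
$y=\wh a$ with $\|x-y\|<\eta$ and with $\eh$ small for $y$. Then
$a+(\cot\eh)e\in A^+$, so after a slight change of $a$ this element is
invertible. Now $\Sp(y)$ contains neither $1$ nor $\ee^{2i\eh}$. Thus $f_\eh$ is
continuous on $\Sp(y)$, and \eqref{unif} gives $x\in V$.

(ii) For sufficiently small $\eh$ the element $f_\eh(x)=\wh z$ is defined, and
$x\in O_z$ by \eqref{unif} with $y=x$. For this $z$, the element $w_z(x)$ is
obtained by applying to $x$ a function that vanishes only at $1$. If $1$ is not
an accumulation point of $\Sp(x)$, the function is bounded away from $0$ on
$\Sp(x)\setminus\{1\}$. So the assertion holds for this chart. By
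Lemmas~\ref{change} and~\ref{sylv}, it holds for one of two comparable charts
containing $x$ if and only if it holds for the other. By Lemma~\ref{directed} it
holds for all charts containing $x$.
\end{proof}

For a $C^*$-algebra and $I=E$, the density in (i) is a form of Lin's theorem on
unitaries with finite spectrum \cite{Li}.

\section{The Maslov index}

For a regular point $x\in O_z$ put
$$k_z(x)=n(w_z(x))\in K(I).$$
If $\wh z=\ee^{i\eh}e$, this is the class of the spectral projection of $x$ for
the arc $0\le\theta<\eh$.

\begin{lem}\label{trans}
For $z_1,z_2\in A$, the function $k_{z_1}-k_{z_2}$ extends uniquely to a locally
constant function $g_{z_1z_2}:O_{z_1}\cap O_{z_2}\to K(I)$. On triple
intersections, $g_{z_1z_2}+g_{z_2z_3}=g_{z_1z_3}$.
\end{lem}

\begin{proof}
Let $z'<z$ and let $x\in O_z\cap O_{z'}$ be regular. Lemmas~\ref{change}
and~\ref{sylv} give
$$k_z(x)-k_{z'}(x)=[\chi_{]-\infty,0]}(v)]-[\chi_{]-1,0]}(v)]
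=[\chi_{]-\infty,-1[}(v)].$$
Since $-1\notin\Sp(v)$, the last expression is defined and locally constant on
all of $O_z\cap O_{z'}$.

In general, Lemma~\ref{directed} shows that each point of $O_{z_1}\cap O_{z_2}$
lies in some $O_{z'}$ with $z'<z_1$ and $z'<z_2$. Near that point,
$g_{z_1z'}-g_{z_2z'}$ is a locally constant extension. Regular points are dense,
so the local extensions are unique, they glue, and they satisfy the stated
identity.
\end{proof}

Let $\gamma:[0,1]\to\F$ be a continuous path with regular ends. By
Proposition~\ref{cover} there are a subdivision $0=t_0<\dots<t_N=1$ and elements
$z_j$ with $\gamma([t_{j-1},t_j])\subset O_{z_j}$.

\begin{pd}\label{def}
The element
$$\Mas(\gamma,e)=k_{z_N}(\gamma(1))-k_{z_1}(\gamma(0))
+\sum_{j=1}^{N-1}g_{z_jz_{j+1}}(\gamma(t_j))$$
of $K(I)$ is independent of these choices. We call it the \emph{Maslov index} of
$\gamma$, and we also write $\Mas(\gamma)$.
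\end{pd}

\begin{proof}
Give $K(I)$ the discrete topology. Glue the spaces $O_z\times K(I)$ by
identifying $(x,a)$ in the chart $z$ with $(x,a+g_{zz'}(x))$ in the chart $z'$.
By Lemma~\ref{trans} this defines a covering space of $\F$. Above a regular
point $x$, the value $a+k_z(x)$ does not depend on the chart. The displayed
element is the variation of this value between the two ends of any lift of
$\gamma$.
\end{proof}

If all the $\gamma(t_j)$ are regular, the definition reads
\begin{equation}\label{sum}
\Mas(\gamma)=\sum_{j=1}^N
\big(k_{z_j}(\gamma(t_j))-k_{z_j}(\gamma(t_{j-1}))\big).
\end{equation}
A path $\wh{a(t)}$ in $\wh A$ has index $0$, as one sees by taking $z<a(t)$ for
all $t$. For $p\in\Pj(I)$ consider the loop in $\F$
$$\beta_p(t)=-\exp(2\pi itp),\qquad0\le t\le1 .$$

\begin{theo}\label{main}
Let $I$ be a closed ideal of real rank zero. The Maslov index is additive under
concatenation. Two paths in $\F_I\Sigma_e$ with the same regular ends are
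homotopic with fixed ends if and only if they have the same index. The map
$$\Mas:\pi_1(\F_I\Sigma_e,-e)\to K(I)$$
is an isomorphism, and its inverse sends $[p]$ to the class of $\beta_p$.
\end{theo}

\begin{proof}
Additivity and homotopy invariance follow from the description by lifts to a
covering space. It therefore suffices to prove the last sentence.

\emph{Step 1: $\Mas(\beta_p)=[p]$.} For $0\le t\le\frac58$ the loop stays in
$O_z$ with $z=-e$, that is $\wh z=ie$. On this interval $k_z$ goes from $0$ to
$[p]$. For $t\ge\frac58$ the loop stays in $\wh A$.

\emph{Step 2: the $\beta_p$ define a homomorphism $\beta:K(I)\to\pi_1(\F,-e)$.}
The class of $\beta_p$ depends only on the homotopy class of $p$. If $p$ and $q$
are orthogonal, the torus $-\exp(2\pi i(sp+tq))$ shows that
$\beta_{p+q}\simeq\beta_p\beta_q$.

It remains to see that $\beta_p$ and $\beta_q$ commute for arbitrary $p,q$. The
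square
$$(s,t)\mapsto P(\exp(\pi isp))\,\beta_q(t),\qquad0\le s,t\le1,$$
takes its values in $\Sigma\cap(-e+I)$, hence in $\F$. Its sides $t=0$ and $t=1$
are both $\beta_p$. Its sides $s=0$ and $s=1$ are $\beta_q$ and $\beta_{q'}$,
where $q'=P(e-2p)q$. So $\beta_q\beta_p\simeq\beta_p\beta_{q'}$. By
Lemma~\ref{sym}, applied with values in $\pi_1(\F,-e)$, we have
$\beta_{q'}\simeq\beta_q$.

\emph{Step 3: $\beta$ is onto.} Since $\wh A$ is contractible, a path with ends
in $\wh A$ can be closed up in $\wh A$ to give an element of $\pi_1(\F,-e)$.
This element is unchanged by homotopies during which the ends stay in $\wh A$.

By Proposition~\ref{cover}(i), every loop is homotopic to a product of paths
with ends in $\wh A$, each contained in one chart. As $A^+$ is convex, such a
path is homotopic to $\ell_{z,w_0}^{-1}\ell_{z,w_1}$. Here $w_0,w_1\in A^+$ are
invertible, and
$$\ell_{z,w}(t)=\phi_z((1-t)e+tw).$$
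Now move $z$ linearly to $0$, and $w$ linearly to $\sgn(w)=e-2p$, where
$p\in\Pj(I)$. During this deformation $w$ stays invertible and in $A^+$, so the
ends of $\ell_{z,w}$ stay in $\wh A$. We arrive at the path $\phi_0(e-2tp)$,
which lies in
$$\uu p+(\uu\setminus\{1\})(e-p)\subset\F .$$
Its second coordinate is constant. Its first coordinate runs from $-i$ to $i$
through $1$. After closing up, it is homotopic to $\beta_p$.

By Step 1 we have $\Mas\circ\beta=\mathrm{id}$. So $\beta$ is bijective, with
inverse $\Mas$.
\end{proof}

\begin{re}
The index is thus universal. Consider any index for paths with ends in $\wh A$,
with values in an abelian group, which is additive, homotopy invariant and zero
on paths in $\wh A$. Closing up paths shows that it equals $d\circ\Mas$ for a
unique homomorphism $d$ on $K(I)$.
\end{re}

\section{Finite multiplicity and other examples}

Let $\K$ be the closed linear span of the minimal tripotents of $E$. By
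\cite{Bu,BC} it is an ideal, and $\K\cap A$ is the $c_0$-sum of simple ideals
$\K_\lambda$, $\lambda\in\Lambda$. Each $\K_\lambda$ is a spin factor, the
algebra $H_3(\mathbb O)$, or the algebra of compact self-adjoint operators on a
real, complex or quaternionic Hilbert space.

In \cite{Me}, the pair $(x,e)$ is called Fredholm if $1\notin\Sp(x)$, or if $1$
is isolated in $\Sp(x)$ and $A_p$ has finite rank for $p=\chi_{\{1\}}(x)$. The
set of these $x$ is denoted there by $\F\Sigma_e$.

\begin{theo}\label{finite}
For every $E$, the ideal $\K$ has real rank zero, $\F_\K\Sigma_e=\F\Sigma_e$,
and all points of this set are regular. The Maslov index gives an isomorphism
$$\pi_1(\F\Sigma_e,-e)\simeq K(\K)\simeq\bigoplus_{\lambda\in\Lambda}\zz .$$
The index of a path defined in \cite{Me} is the sum of the coordinates of
$\Mas$. It is complete if and only if $\Lambda$ has at most one element.
\end{theo}

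\begin{proof}
By the above list, the spectrum of $b\in\K\cap A$ accumulates at most at $0$. So
$e+tb$ is invertible for some $t$ arbitrarily close to $1$, and $\K$ has real
rank zero.

The projections of $\K$ are the finite orthogonal sums of minimal projections,
that is, the $p$ for which $A_p$ has finite rank. The minimal projections of
$\K_\lambda$ form a projective space or a sphere of positive dimension, so they
are all homotopic. The ranks of the components of a projection are additive and
homotopy invariant. Hence they define an isomorphism
$K(\K)\simeq\bigoplus_\lambda\zz$.

If $x\in\F\Sigma_e$ and $p=\chi_{\{1\}}(x)$, then $p\in\K$ and $x-e+p$ is
invertible. So $(x,e)$ is $\K$-Fredholm. Conversely, suppose that
$1\notin\Sp(\dot x)$. Choose a real continuous function $f$ on $\uu$ that
vanishes on $\Sp(\dot x)$ and satisfies $f(\ee^{i\theta})=1+\theta$ for small
$\theta$. Then $f(x)\in\K\cap A$, so $\Sp(x)$ does not accumulate at $1$, and
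$\chi_{\{1\}}(x)\in\K$. With Proposition~\ref{cover}(ii), this shows that the
two sets coincide and that all their points are regular.

Finally, an admissible subdivision in the sense of \cite{Me} is a subdivision by
charts with $\wh z_j=\ee^{i\eh_j}e$. The number $k(t,\eh_j)$ of that paper is
the total rank of $k_{z_j}(\gamma(t))$. So its definition is the total rank of
\eqref{sum}. The remaining assertions follow from Theorem~\ref{main}.
\end{proof}

\begin{ex}
Let $A$ be a $JBW$-factor of type II with its semifinite trace $\tau$, and let
$I$ be the closed ideal generated by the projections of finite trace. Two such
projections with the same trace are exchanged by a symmetry, by the comparison
theorem \cite[\S5.2]{HS}. The traces fill an interval. By Lemma~\ref{sym},
$\tau$ identifies $K(I)$ with $\rr$. We obtain a complete real valued index, and
$\pi_1(\F_I\Sigma_e)\simeq\rr$. Here $\K=0$, so the index of \cite{Me} is
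defined only for paths in $\wh A$.
\end{ex}

\begin{ex}
Let $E$ be a unital $C^*$-algebra of real rank zero, and let $I=E$. Suppose that
$v^*v=q$ is a projection. As in Lemma~\ref{sym}, write $q=q_1+q_2$ with
$$\operatorname{Re}(q_1vq_1)\ge-\tfrac12q_1,\qquad
\operatorname{Re}(q_2vq_2)\le\tfrac12q_2 .$$
For $0\le t\le1$, the elements $a_1=(1-t+tv)q_1$ and $a_2=(1-t-tv)q_2$ satisfy
$a_j^*a_j\ge\frac14q_j$. Their range projections join $q_j$ to $vq_jv^*$. So
$[q]=[vv^*]$ in $K(E)$.

The Murray--von Neumann monoid of $E$ has the refinement property, and it is
generated by the projections of $E$ (cf.~\cite{Zh1,AGOP}). By refinement, every
relation between these generators follows from equivalence and orthogonal
addition. Hence $K(E)=K_0(E)$, and Theorem~\ref{main} gives
$$\pi_1(U(E))\simeq K_0(E)$$
with no assumption of simplicity or stable rank.
\end{ex}

\begin{ex}\label{counter}
Theorem~\ref{main} does not extend to all closed ideals. Let
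$E=C(S^2,M_2(\cc))$, and let $I$ consist of the functions vanishing at a point
$s_0$. Then $I$ has no nonzero projection, so $K(I)=0$. The Fredholm set
consists of the maps $x:S^2\to U(2)$ with $1\notin\Sp(x(s_0))$. Evaluation at
$s_0$ is a fibration of this set over a contractible base, with fibre
$\Omega^2U(2)$. So $\pi_1(\F_I\Sigma_e)=\pi_3(U(2))=\zz$.
\end{ex}

\section{The triple index}

At first $E$ is arbitrary. Let $\Sigma^3_\top$ be the set of pairwise transverse
triples in $\Sigma_e$. Every such triple is $G$-conjugate to one of the form
\begin{equation}\label{normal}
(e,-e,\wh s\,)=(e,-e,-is),\qquad s=2p-e\ \text{ a symmetry}.
\end{equation}
Indeed, move the first point to $e$, and then the second to $\wh0$ by some
$T_b$. The third becomes $\wh a$ with $a$ invertible, and we apply $D_c$ with
$c=|a|^{-1/2}$.

Given $(x_1,x_2,x_3)\in\Sigma^3_\top$, join $x_1$ to $x_2$ in $\top(x_3)$, then
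$x_2$ to $x_3$ in $\top(x_1)$, then $x_3$ to $x_1$ in $\top(x_2)$. These three
sets are contractible, so we get a well defined class
$$\Delta(x_1,x_2,x_3)\in H_1(\Sigma_e,\zz).$$
It is alternating. It is $G$-invariant, because $G$ is connected.

We recall the index of \cite{NO}, in its version for the structure group
$\Str(E)$. Write $B_{jk}=B(x_j,x_k)$ and
$$\mathsf B(x_1,x_2,x_3)=B_{12}B_{32}^{-1}B_{31}B_{21}^{-1}B_{23}B_{13}^{-1}.$$
This operator is the identity on $\Sigma^3_\top$, as follows from
$B(x,y)=Q(x-y)Q(y)$ and Hua's identity. The index
$\nu(x_1,x_2,x_3)\in\pi_1(\Str(E))$ is the class of the loop
$t\mapsto\mathsf B(tx_1,tx_2,tx_3)$. It is locally constant on $\Sigma^3_\top$,
hence $G$-invariant.

There are two natural continuous maps between $\Sigma$ and $\Str(E)$. One is
$P:\Sigma\to\Str(E)$. The other is $\ev:\Str(E)\to\Sigma$, which sends $g$ to
the range tripotent of the invertible element $ge$. They induce homomorphisms
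between $H_1(\Sigma_e,\zz)$ and the abelian group $\pi_1(\Str(E))$.

\begin{theo}\label{NO}
For every $E$ we have, on $\Sigma^3_\top$,
$$\ev_*\nu=\Delta,\qquad P_*\Delta=2\nu .$$
Consequently the functions $\chi\circ\nu$, for $\chi\in\Hom(\pi_1(\Str(E)),\rr)$,
are exactly the functions $\psi\circ\Delta$, for
$\psi\in\Hom(H_1(\Sigma_e,\zz),\rr)$.
\end{theo}

\begin{proof}
By invariance we may consider the triple \eqref{normal}. The sides of the
triangle can be drawn in the torus $\uu p+\uu(e-p)$. In the first coordinate the
vertices are $1,-1,-i$, and the winding number is $1$. In the second they are
$1,-1,i$, and the winding number is $-1$. So
\begin{equation}\label{delta}
\Delta(e,-e,\wh s\,)=\text{the class of }t\mapsto\exp(2\pi its).
\end{equation}
For $x,y\in\cc p+\cc(e-p)$ we have $B(x,y)=P(e-x\circ y^*)$, and $P$ is
multiplicative on this subalgebra. Therefore
$$\mathsf B(te,-te,-its)=P\big((e+it^2s)^2\circ(e-it^2s)^{-2}\big)
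=P\big(\exp(4i\arctan(t^2)\,s)\big).$$
Thus $\nu$ is the class of $t\mapsto P(\exp(\pi its))$. Both identities now
follow from \eqref{delta}. For the last assertion take
$\psi=\frac12\chi\circ P_*$ in one direction, and $\chi=\psi\circ\ev_*$ in the
other.
\end{proof}

Each $\psi$ is an additive, homotopy invariant index for paths with ends in
$\wh A$, by closing up in $\wh A$. So every numerical version of $\nu$ is the
index of the triangle, which solves the problem posed in \cite{Me}. In real rank
zero we can list these numerical versions, and there are no other invariant
cocycles.

From now on $I=E$. For regular $a\in A$ define the \emph{signature}
$$\sigma(a)=n(-a)-n(a)=[\chi_{]0,\infty[}(a)]-[\chi_{]-\infty,0[}(a)].$$
A function $\kappa$ on triples is a \emph{cocycle} if
$$\kappa(x_1,x_2,x_3)-\kappa(x_0,x_2,x_3)+\kappa(x_0,x_1,x_3)
-\kappa(x_0,x_1,x_2)=0$$
whenever all four terms are defined.

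\begin{theo}\label{cocycles}
Suppose that $E$ has real rank zero, and put $\iota=\Mas\circ\Delta$.
\begin{enumerate}[(i)]
\item The function $\iota$ is a $G$-invariant alternating cocycle on
$\Sigma^3_\top$, and
$$\iota(\wh a,\wh b,\wh c\,)=\sigma(b-a)+\sigma(c-b)+\sigma(a-c).$$
\item The map $d\mapsto d\circ\iota$ is a bijection from $\Hom(K(E),\rr)$ onto
the set of real valued $G$-invariant alternating cocycles on $\Sigma^3_\top$.
\end{enumerate}
\end{theo}

\begin{proof}
(i) Here $O_c=\top(\wh c\,)$. So the side from $\wh a$ to $\wh b$ has index
$n(b-c)-n(a-c)$. Adding the three sides gives the formula, and the formula
implies the cocycle identity in $\wh A$. The sets $\top(y)$ are open and dense
in $\Sigma_e$. Hence any four points have a common transverse point, and an
element of $G$ moves them into $\wh A$.

(ii) By \eqref{delta}, $\iota(e,-e,\wh s\,)=2[p]-[e]$. So $d\circ\iota$
determines $d$.

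Conversely, let $\kappa$ be such a cocycle, and put
$f(p)=\kappa(e,-e,\wh s\,)$ for $s=2p-e$. By invariance,
$$\kappa(e,\wh a,\wh b\,)=f(\chi_{]0,\infty[}(b-a)).$$
Close projections are exchanged by a map $P(e-2r)=P(\exp(\pi ir))\in G$, with
$r$ a projection. So $f$ is homotopy invariant.

For orthogonal $p,q$ take $a=p-2q-\frac12(e-p-q)$ and $b=-e$. The points
$e,\wh0,\wh a,\wh b$ are pairwise transverse. Applying $J$, we get
$$\kappa(\wh0,\wh a,\wh b\,)=f(\chi_{]0,\infty[}(a^{-1}-b^{-1}))=f(p+q).$$
The cocycle identity for these four points then reads
$$f(p+q)-f(q)+f(0)-f(p)=0 .$$
Thus $d([p])=\frac12(f(p)-f(0))$ defines a homomorphism on $K(E)$. Since
$\kappa$ is alternating, $f(e)=-f(0)$. Hence $f(p)=d(2[p]-[e])$, and
$\kappa=d\circ\iota$ by \eqref{normal}.
\end{proof}

\begin{re}\label{none}
Let $E=\Sym(H)$ with $H$ separable and infinite dimensional. The projections of
infinite rank and corank are all homotopic, and their class equals its double.
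They generate $K(E)$, so $K(E)=0$. Thus the full Lagrangian Grassmannian carries
no nonzero real triple index of this kind, although its Fredholm part carries a
complete integer index for paths.
\end{re}

We now remove transversality. \emph{Assume that $E$ is dual.} Then $\F=\Sigma$,
and every point is regular.

\begin{lem}\label{stab}
The functions $\Mas(\cdot,e)$ and $\mu(\cdot,e)$ are invariant under the
stabilizer of $e$ in $G$.
\end{lem}

\begin{proof}
The maps $T_bD_c$ move $0$ to any point of $\D$. So an element of the stabilizer
has the form $T_bD_c\alpha$, where $\alpha\in G$ fixes both $0$ and $e$. By
(G1), $\alpha$ is an automorphism of the $JB^*$-algebra $E$.

For $T_b$ and $D_c$ the invariance follows from \eqref{equiv}, \eqref{sum},
Lemma~\ref{sylv} and Proposition~\ref{cover}(ii). For $\alpha$ we have
$\alpha\phi_z(w)=\phi_{\alpha z}(\alpha w)$, so it suffices to show that
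$[\alpha p]=[p]$. Since $G$ is connected, the loop
$\beta_{\alpha p}=\alpha\beta_p$ is freely homotopic to $\beta_p$. The two loops
therefore have the same index.
\end{proof}

For $u=ge$ with $g\in G$, we may thus define
$$\Mas(\gamma,u)=\Mas(g^{-1}\gamma,e),\qquad\mu(x,u)=\mu(g^{-1}x,e).$$
These functions are $G$-invariant, and the index of a loop does not depend on
$u$. Let $\wt x,\wt y$ be points of the universal cover $\wt\Sigma$ above $x,y$.
Let $\gamma$ be the projection of a path from $\wt x$ to $\wt y$. We define the
\emph{Souriau index} by
$$m(\wt x,\wt y)=m(\gamma)=2\Mas(\gamma,x)-\mu(y,x)+[e].$$

\begin{theo}\label{leray}
Let $E$ be dual.
\begin{enumerate}[(i)]
\item The index $m$ is antisymmetric. The sum
$$\iota(x_1,x_2,x_3)=m(\wt x_1,\wt x_2)+m(\wt x_2,\wt x_3)+m(\wt x_3,\wt x_1)$$
does not depend on the lifts. It is a $G$-invariant alternating cocycle on all
of $\Sigma^3$.
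\item We have $\iota(e,\wh a,\wh b\,)=\sigma(b-a)$ for all $a,b\in A$. On
$\Sigma^3_\top$ we have $\iota=\Mas\circ\Delta=\Mas\circ\ev_*\nu$.
\item For every $u\in\Sigma$, and $\gamma,\wt x,\wt y$ as above,
\begin{equation}\tag{E}\label{E}
2\Mas(\gamma,u)=m(\wt x,\wt y)+\iota(u,y,x)+\mu(y,u)-\mu(x,u).
\end{equation}
\end{enumerate}
\end{theo}

\begin{proof}
We first compute in a weak$^*$ closed associative unital subalgebra $W$ of $A$.
If $N=\sum n_jp_j\in W$, with integers $n_j$ and projections $p_j\in W$, put
$[N]=\sum n_j[p_j]$. This is well defined and additive in $N$.

Let $h_t$ be a path in $W$. By the proof of Proposition~\ref{cover}, the path
$\exp(2\pi ih_t)$ lies locally in charts $O_z$ with $\wh z=\exp(2\pi i\zeta)$,
$\zeta\in W$, $0<\zeta<e$. In such a chart a pointwise computation gives
$$k_z(\exp(2\pi ih))=[\lfloor h\rfloor]-[\lfloor h-\zeta\rfloor].$$
The last term is locally constant, since $\Sp(h-\zeta)$ contains no integer. So
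the path has index $[\lfloor h_1\rfloor]-[\lfloor h_0\rfloor]$ with respect to
$e$. Apply this to $h_t-h_0$, and use $P(\exp(-\pi ih_0))\in G$. We get
\begin{equation}\label{floor}
m(\exp(2\pi ih_t))=[F(h_1-h_0)],\qquad F(t)=\lfloor t\rfloor+\lceil t\rceil .
\end{equation}

(i) Inserting a loop $\ell$ into $\gamma$ adds $2\Mas(\ell)$ to $m(\gamma)$. So
$m(\gamma)+m(\gamma^{-1})$ depends only on the ends of $\gamma$, and $\iota$
does not depend on the lifts. Both are $G$-invariant. Every pair of points is
conjugate to some pair $(e,\exp(2\pi ih))$, and $F$ is odd. Hence \eqref{floor}
gives $m(\gamma)+m(\gamma^{-1})=0$. It follows that $\iota$ is alternating, and
it is a cocycle because it lifts to the coboundary of $m$.

(ii) Using $T_{-a}$ we may assume that $a=0$. Write $\wh b=\exp(2\pi ih)$ with
$0<h<e$, so that $b=-\cot(\pi h)$. By \eqref{floor},
$$\iota(e,-e,\wh b\,)=[F(\tfrac12e)+F(h-\tfrac12e)+F(-h)]
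=[\sgn(h-\tfrac12e)]=\sigma(b).$$
On the triple \eqref{normal} this is $2[p]-[e]$, which is also the value of
$\Mas\circ\Delta$. The last equality is Theorem~\ref{NO}.

(iii) Choose $\wt u$ above $u$. Additivity of $\Mas(\cdot,u)$ gives
$$2\Mas(\gamma,u)=m(\wt u,\wt y)+\mu(y,u)-m(\wt u,\wt x)-\mu(x,u).$$
By (i), $m(\wt u,\wt y)-m(\wt u,\wt x)=m(\wt x,\wt y)+\iota(u,y,x)$.
\end{proof}

\begin{re}
If $E$ is simple and finite dimensional, then $K(E)=\zz$ and $\Mas$ is Merigon's
index. His formula with base point $x$ shows that $m$ is the index of \cite{CK}.
Leray's formula \cite{CK} then shows that $\iota$ is the index of \cite{Cl}. So
\eqref{E} is the formula of \cite{Me} in that case.
\end{re}

\begin{re}
For arbitrary $E$ we have $\Sigma\subset\Sigma(E^{**})$, and the action of $G$
extends to the bidual. So Theorem~\ref{leray} applies to all paths and all
triples of $\Sigma$, with values in $K(E^{**})$.

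Let $\tau$ be a tracial state of $A$, that is, a state with
$\tau((a\circ b)\circ c)=\tau(a\circ(b\circ c))$. Its normal extension is
tracial, hence invariant under the maps $P(s)$. It therefore defines a
homomorphism $K(E^{**})\to\rr$. We obtain real valued Maslov, Souriau and triple
indices that satisfy \eqref{E}, with $\tau(\iota(e,-e,-ie))=1$. By
Remark~\ref{none}, a nonzero real triple index need not exist when there is no
trace.
\end{re}

Our results determine only the fundamental group of the Fredholm set.

\begin{pb}
For $I$ of real rank zero, is $\F_I\Sigma_e$ weakly homotopy equivalent to the
classifying space of the topological partial monoid $\Pj(I)$ under orthogonal
addition?
\end{pb}

\end{document}
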